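\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lbiprod}{{>\!\!\!\triangleleft\kern-.33em\cdot}}
\newcommand{\op}{{\underline{\mathrm{op}}}}
\newcommand{\sw}[1]{{}_{\scriptscriptstyle(#1)}}
\newcommand{\co}[1]{{}^{\scriptscriptstyle\overline{(#1)}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\cu}{\mathfrak{u}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
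\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\act}{\rightharpoonup}
\allowdisplaybreaks

\title[Co-double bosonisation and dual bases at all roots of unity]{Co-double bosonisation in any dimension and dual bases of $c_q[G]$ at all roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the co-double bosonisation of Aziz and Majid to braided-Hopf algebras $B$ of any dimension in the comodules of a coquasitriangular Hopf algebra $A$. The result is a coquasitriangular Hopf algebra, namely the largest subspace of $B^{\op}\tens A\tens B^*$ on which the coproduct closes. This is the whole space when $B$ is finite dimensional, and it recovers $\C_q[G]$ for generic $q$. For every semisimple $G$ and every root of unity $q$, we then give generators of the reduced coordinate algebra $c_q[G]$, as ratios of quasideterminants, whose monomials are dual to the PBW basis up to explicit factors. For simple $G$ we prove that $c_q[G]$ is coquasitriangular exactly when it is a co-double bosonisation over its Cartan part, and determine when this happens.
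\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be a finite-dimensional braided-Hopf algebra, or braided group, in the category of comodules of a coquasitriangular Hopf algebra $A$. Aziz and Majid \cite{AM} showed that $B^{\op}\tens A\tens B^*$ is then again a coquasitriangular Hopf algebra, the \emph{co-double bosonisation}, dual to Majid's double bosonisation \cite{db}. They applied this to the \emph{dual basis problem}, which asks for the basis of the reduced coordinate algebra $c_q[G]$ dual to the PBW basis of the small quantum group $u_q(\cg)$, expressed in the matrix generators. They solved it for $SL_2$ at odd roots of unity, and for $SL_3$ at roots of odd order $n$ such that $3$ is a square mod $n$ and $3\nmid n$. In this paper we remove the restrictions on $B$, on $G$ and on the root of unity.

For the dual basis problem, take any semisimple $G$, any root of unity $q$ and any reduced expression of the longest Weyl group element, with positive roots $\beta_1,\dots,\beta_N$. Theorem~\ref{dualbasis} gives generators $X_\beta,t_\lambda,Y_\beta$ of $c_q[G]$ whose ordered monomials obey
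\[
\langle X^{\ba}t_\lambda Y^{\bb},\,E^{\ba'}zF^{\bb'}\rangle=\delta_{\ba,\ba'}\delta_{\bb,\bb'}\,\lambda(z)\prod_{r=1}^N[a_r]_{q_{\beta_r}^{2}}!\,[b_r]_{q_{\beta_r}^{-2}}!,
\]
where $z$ runs over the grouplike elements. Here
\[
X_\beta=|\bt|_{\nu\mu}\,|\bt|_{\mu\mu}^{-1},\qquad Y_\beta=|\bt|_{\mu\mu}^{-1}\,|\bt|_{\mu\nu}
\]
are ratios of quasideterminants \cite{GR} of the matrix $\bt$ of a fundamental representation, taken at two extremal weights with $\nu-\mu=\beta$. For $SL_2$ they are $bd^{-1}$ and $d^{-1}c$, as in \cite{AM}. Even orders are allowed, as are the small orders at which the small quantum group is not generated by simple root vectors \cite{Len}.

Several ingredients here are known. The numerical factors come from the orthogonality of PBW bases \cite{Jan,Lus}. Triangular descriptions of the dual of $U_q(\cg)$ go back to De Concini and Lyubashenko \cite{DL} and, in a formal setting, to Gavarini \cite{Gav}. Fronsdal and Galindo \cite{FG} wrote the canonical element of generic quantum $GL_2$ as a product of $q$-exponentials, and Gauss decompositions of quantum matrices are treated in \cite{DKS}. Geiss, Leclerc and Schr\"oer \cite[Proposition~7.4]{GLS} identified dual root vectors with minors on the unipotent subgroup. Our contribution is to realise the dual generators inside $c_q[G]$ itself, by one formula valid in all types and at all orders.

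The general construction is in Section~\ref{sec3}. We realise the co-double inside the linear endomorphisms of the cobosonisation $B^{\op}\lbiprod A$, where its coproduct has a one-line formula that needs no basis of $B$. Theorem~\ref{codbos} shows that the elements with finite coproduct form a coquasitriangular Hopf algebra for any $B$ with invertible antipode. Some restriction of this kind is necessary, since Example~\ref{fails} shows that the statement in \cite{AM} becomes false if one just drops finite-dimensionality. On the enveloping algebra side, infinite-dimensional $B$ were already allowed in \cite{db}, see also \cite{Lau}. One can also obtain a coquasitriangular Hopf algebra abstractly by reconstruction from the centre of a monoidal category \cite{Ma91}. Theorem~\ref{codbos} provides explicit structure maps and locates the result inside the triangular tensor product.

Section~\ref{sec5} joins the two parts. We show that $\C_q[G]$ for generic $q$ is the co-double bosonisation of an infinite-dimensional braided group, and that $c_q[G]$ is a co-double bosonisation whenever its Cartan part has a suitable bicharacter. For simple $G$, Theorem~\ref{criterion} proves that without such a bicharacter there is no coquasitriangular structure at all. Lentner and Ohrmann \cite{LO}, building on work of M\"uller and of Lentner and Nett, classified the $R$-matrices that follow Lusztig's ansatz, and make no claim about other $R$-matrices. Our theorem shows that dropping the ansatz produces no further quasitriangular small quantum groups of this kind. Earlier results on existence in type $A$ are in \cite{GW,KS}. In particular, $u_q(sl_3)$ is not quasitriangular at a primitive cube root of unity, a case left undecided in \cite{AM}.

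\section{Preliminaries}\label{sec2}

Section~\ref{sec2.1} and Section~\ref{sec3} hold over any field $\Bbbk$. Elsewhere we work over $\C$. We use Sweedler notation and put $[a]_t=1+t+\dots+t^{a-1}$ and $[a]_t!=[a]_t\cdots[1]_t$.

\subsection{Coquasitriangular Hopf algebras and cobosonisation}\label{sec2.1}
A \emph{skew pairing} of a Hopf algebra $P$ with a bialgebra $H$ is a map $\sigma:P\tens H\to\Bbbk$ with $\sigma(1,\ )=\eps$, $\sigma(\ ,1)=\eps$ and
\begin{equation}\label{skew}
\sigma(ab,h)=\sigma(a,h\sw1)\sigma(b,h\sw2),\qquad \sigma(a,gh)=\sigma(a\sw1,h)\sigma(a\sw2,g).
\end{equation}
Its convolution inverse is $\sigma(Sa,h)$. A Hopf algebra $A$ is \emph{coquasitriangular} if it has a skew pairing $\CR$ with itself such that
\begin{equation}\label{quacom}
a\sw1b\sw1\CR(b\sw2,a\sw2)=\CR(b\sw1,a\sw1)b\sw2a\sw2 .
\end{equation}
Then $S$ is invertible, $\CR(Sa,b)=\CR(a,S^{-1}b)$, and the category ${}^A\CM$ of left comodules is braided \cite{Found}.

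Let $B\in{}^A\CM$ be a braided group with invertible antipode $\underline S$ and coaction $x\mapsto x\co1\tens x\co\infty$. Its braided-opposite $B^{\op}$ is a braided group for the reversed braiding. The cobosonisation $P=B^{\op}\lbiprod A$ is the Hopf algebra on $B^{\op}\tens A$ that has $B^{\op}$ as a subalgebra and $A$ as a sub-Hopf algebra, with
\begin{equation}\label{cobos}
kx=\CR(Sk\sw1,x\co1)\,x\co\infty k\sw2,\qquad \Delta x=x\sw{\underline1}\,x\sw{\underline2}\co1\tens x\sw{\underline2}\co\infty
\end{equation}
for $k\in A$ and $x\in B^{\op}$, see \cite{Found,AM}. Its antipode is invertible, and multiplication $A\tens B^{\op}\to P$ is bijective. There is a Hopf projection $p:P\to A$, $p(xk)=\eps(x)k$, and a left action of $A$ on $P$,
\[ k\act b=b\sw1\CR(k,pb\sw2),\qquad\text{for which}\qquad k\act(ab)=(k\sw2\act a)(k\sw1\act b).\]

\begin{lemma}\label{lemstar}
For all $k\in A$ and $b\in P$ we have
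\begin{gather}
b\sw1k\sw1\CR(k\sw2,pb\sw2)=\CR(k\sw1,pb\sw1)k\sw2b\sw2,\label{star}\\
bk=\CR(k\sw1,pb\sw1)\,k\sw2b\sw2\,\CR(Sk\sw3,pb\sw3).\label{star2}
\end{gather}
\end{lemma}
\begin{proof}
For $b\in A$, (\ref{star}) is (\ref{quacom}). For $b=x\in B^{\op}$, both sides equal $xk$ by (\ref{cobos}). By (\ref{skew}), the set of $b$ obeying (\ref{star}) for all $k$ is closed under products, so it is all of $P$. Inverting $\CR$ gives (\ref{star2}).
\end{proof}

\subsection{Root vectors and integral forms}
Let $G$ be a connected semisimple complex group with maximal torus $T$, character lattice $\Lambda$, root lattice $Q$, simple roots $\alpha_i$ and fundamental weights $\omega_i$. Short roots have $(\beta,\beta)=2$, and we put $d_\beta=(\beta,\beta)/2$ and $v_\beta=v^{d_\beta}$. We follow \cite{Jan} for the quantum enveloping algebra $U$ over $\mathbb Q(v)$, so
\[ \Delta E_i=E_i\tens1+K_{\alpha_i}\tens E_i,\qquad \Delta F_i=F_i\tens K_{-\alpha_i}+1\tens F_i.\]
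We write $|x|$ for the weight of a homogeneous $x\in U^+$, and $|y|$ for minus the weight of a homogeneous $y\in U^-$.

Fix a reduced expression $s_{i_1}\cdots s_{i_N}$ of the longest element. Put $w_r=s_{i_1}\cdots s_{i_r}$ and $\beta_r=w_{r-1}\alpha_{i_r}$, so that $w_{r-1}^{-1}\beta_j$ is negative exactly when $j<r$. The root vectors $E_{\beta_r},F_{\beta_r}$ are the images of $E_{i_r},F_{i_r}$ under Lusztig's automorphism $T_{i_1}\cdots T_{i_{r-1}}$. Hence $[E_\beta,F_\beta]=(K_\beta-K_{-\beta})/(v_\beta-v_\beta^{-1})$. The ring anti-automorphism $\Omega$ with $E_i\leftrightarrow F_i$, $K_\alpha\mapsto K_{-\alpha}$ and $v\mapsto v^{-1}$ reverses the coproduct and exchanges $E_\beta$ and $F_\beta$. We put
\[ E^{\ba}=E_{\beta_N}^{a_N}\cdots E_{\beta_1}^{a_1},\qquad F^{\bb}=F_{\beta_1}^{b_1}\cdots F_{\beta_N}^{b_N},\qquad \bar F_\beta=(v_\beta^{-1}-v_\beta)F_\beta,\qquad \bar E_\beta=\Omega\bar F_\beta, \]
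and write $E^{(\ba)},F^{(\bb)}$ for the same monomials in divided powers. We use the following published results.

(A) Lusztig's form $U_\Z$ is a Hopf algebra over $\Z[v^{\pm1}]$ with a triangular decomposition. The monomials in divided powers of root vectors, taken in either increasing or decreasing order, form a basis of $U_\Z^\pm$ \cite{Lus90}, \cite[41.1]{Lus}.

(B) There is a skew pairing of $U^{\le0}$ with $U^{\ge0}$ such that $(F_i,E_j)=\delta_{ij}/(v_{\alpha_i}^{-1}-v_{\alpha_i})$ and $(yK_\alpha,xK_\gamma)=v^{-(\alpha,\gamma)}(y,x)$ for $y\in U^-$, $x\in U^+$ \cite[6.12--6.13]{Jan}. For $y\in U^{\le 0}$ and $x\in U^{\ge0}$ it obeys \cite[2.1.3]{Tan}
\begin{equation}\label{double}
x\sw1y\sw1\,(y\sw2,x\sw2)=(y\sw1,x\sw1)\,y\sw2x\sw2 .
\end{equation}

(C) Decreasing PBW monomials are orthogonal \cite[8.29--8.30]{Jan}, with
\begin{equation}\label{orth}
(\bar F_{\beta_N}^{a_N}\cdots\bar F_{\beta_1}^{a_1},E^{(\bb)})=\delta_{\ba,\bb}\prod_r v_{\beta_r}^{a_r(a_r-1)/2}.
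\end{equation}

\subsection{Reduced quantum groups}
For $q\in\C^*$, let $q_\beta=q^{d_\beta}$ and let $\ell_\beta\in\{1,2,\dots,\infty\}$ be the order of $q_\beta^2$. We call $\ba$ \emph{restricted} if $0\le a_r<\ell_{\beta_r}$ for all $r$. We also write $K_\alpha$ for the point of $T$ with $\lambda(K_\alpha)=q^{(\lambda,\alpha)}$ for all $\lambda\in\Lambda$. If $q$ is a root of unity, we fix any finite subgroup $Z\subset T$ containing the $K_\alpha$, $\alpha\in Q$. Otherwise we call $q$ \emph{generic} and take $Z=T$. The character group $\Gamma$ of $Z$ is a quotient of $\Lambda$.

Let $U_q$ be the specialisation of $U_\Z$ at $v=q$. We adjoin the elements of $Z$ as grouplikes, acting by conjugation according to weights, and identify the two meanings of $K_\alpha$. This only changes the middle factor of the triangular decomposition, and $\C Z$ embeds in that factor because weights separate the points of $Z$.

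\begin{lemma}\label{small}
The elements $E^{\ba}zF^{\bb}$, with $\ba,\bb$ restricted and $z\in Z$, are a basis of a sub-Hopf algebra $\cu=\cu^+\,\C Z\,\cu^-$, which does not depend on the reduced expression.
\end{lemma}
\begin{proof}
Let $\CU^\mp\subset U^\mp$ be the set of elements that pair with $U_\Z^\pm$ into $\Z[v^{\pm1}]$. By (A) and (C), the decreasing monomials in the $\bar F_\beta$ are a basis of $\CU^-$ and those in the $\bar E_\beta$ are a basis of $\CU^+$. In particular $\CU^\pm\subset U_\Z^\pm$. By duality, $\CU^\pm$ are subalgebras, and they become bialgebras $\CU^{\ge0},\CU^{\le0}$ on adjoining the $K_\alpha$. These are stable under $S$ by induction on the degree. Since $\CU^+$ is generated by the $\bar E_\beta$ and $\CU^-$ by the $\bar F_\beta$, the map $\Omega$ exchanges them. So the increasing monomials are also bases.

By (\ref{double}) we have $yx=(Sy\sw1,x\sw1)\,x\sw2y\sw2\,(y\sw3,x\sw3)$, and the pairings here are integral for $y\in\CU^{\le0}$ and $x\in\CU^{\ge0}$. Hence $\CU^{\ge0}\CU^{\le0}$ is a sub-Hopf algebra of $U_\Z$. Let $\cu^\pm$ be the span of the image of $\CU^\pm$ in $U_q$. We have $\bar E_\beta^a=\prod_{s=1}^a(v_\beta^s-v_\beta^{-s})E_\beta^{(a)}$, and this coefficient is nonzero at $v=q$ exactly when $a<\ell_\beta$. The same holds for $\bar F_\beta^a$. The stated basis now follows from (A).
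\end{proof}

At a root of unity, $\cu^\pm$ are the two halves of Lusztig's small quantum group \cite{Lus90,Len}. Let $\C_q[G]$ be the Hopf algebra of matrix coefficients of the finite-dimensional $U_q$-modules of type 1 with weights in $\Lambda$. We define $c_q[G]$ to be its image in $\cu^*$, suppressing $Z$ from the notation. For generic $q$ this is $\C_q[G]$ itself. The usual reduced quantum groups $u_q(\cg)$ and $c_q[G]$ \cite{DL}, \cite[III.7]{BG} are the case where $G$ is simply connected, $Z$ is generated by the $K_\alpha$, and $q$ has odd order prime to the $d_\beta$.

\section{Co-double bosonisation in any dimension}\label{sec3}

Let $A$, $B$ and $P=B^{\op}\lbiprod A$ be as in Section~\ref{sec2.1}. We make the linear endomorphisms $\End P$ into an algebra, and define a map $\Delta:\End P\to\End(P\tens P)$, by
\begin{gather}
(fg)(b)=f(b\sw2)g(b\sw1),\label{prod}\\
(\Delta f)(b\tens c)=f(b\sw2c)\sw1\tens S^{-1}(b\sw3)\,f(b\sw2c)\sw2\,b\sw1.\label{coprod}
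\end{gather}
The unit is $b\mapsto\eps(b)1$. We use the same product on $\End(P\tens P)$, which contains the algebraic tensor product $\End P\tens\End P$ as a subalgebra. Put
\[ \CE=\{f\in\End P:\ f(kb)=k\act f(b)\ \text{ for all }k\in A,\ b\in P\}.\]
Restriction identifies $\CE$ with $\Hom(B^{\op},P)$. Writing $B^*$ for the full linear dual, we identify $B^{\op}\tens A\tens B^*$ with the maps of finite rank in $\Hom(B^{\op},P)$ by
\begin{equation}\label{ident}
(x\tens k\tens y)(w)=xk\,\langle y,\underline Sw\rangle,\qquad w\in B^{\op}.
\end{equation}

\begin{theorem}[Co-double bosonisation]\label{codbos}
Let $A$ be a coquasitriangular Hopf algebra and let $B\in{}^A\CM$ be a braided group of any dimension with invertible antipode. Put
\[ coD_A(B)=\{f\in\CE:\ \Delta f\in\End P\tens\End P\}.\]
\begin{enumerate}
\item $coD_A(B)$ is a coquasitriangular Hopf algebra with product (\ref{prod}), coproduct (\ref{coprod}), counit $\eps(f)=\eps(f(1))$ and $\CR(f,g)=\eps(g(f(1)))$.
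\item It is the largest subspace $W\subset B^{\op}\tens A\tens B^*$ with $\Delta W\subset W\tens W$.
\item If $B$ is finite dimensional, then $coD_A(B)$ is all of $B^{\op}\tens A\tens B^*$ and coincides with the coquasitriangular Hopf algebra of \cite[Theorem~3.1, Proposition~3.6]{AM}.
\end{enumerate}
\end{theorem}

We prove this in several steps, writing $D=coD_A(B)$. Formula (\ref{coprod}) can be applied to either leg of an element of $\End(P\tens P)$, and we denote the resulting maps by $\Delta\tens\id$ and $\id\tens\Delta$.

\begin{lemma}\label{algmap}
The map $\Delta$ is a unital algebra map, and $(\Delta\tens\id)\Delta=(\id\tens\Delta)\Delta$.
\end{lemma}
\begin{proof}
Unitality is the identity $S^{-1}(b\sw2)b\sw1=\eps(b)$. With $w=f(b\sw5c\sw2)$ and $w'=g(b\sw2c\sw1)$, we have
\[ (\Delta f\,\Delta g)(b\tens c)=w\sw1w'\sw1\tens S^{-1}(b\sw6)\,w\sw2\,b\sw4S^{-1}(b\sw3)\,w'\sw2\,b\sw1.\]
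Cancelling $b\sw4S^{-1}(b\sw3)$ leaves $\Delta(fg)(b\tens c)$. Both $(\Delta\tens\id)\Delta f$ and $(\id\tens\Delta)\Delta f$ send $a\tens b\tens c$ to
\[ w\sw1\tens S^{-1}(a\sw5)w\sw2a\sw1\tens S^{-1}(a\sw4b\sw3)w\sw3a\sw2b\sw1,\]
where now $w=f(a\sw3b\sw2c)$.
\end{proof}

\begin{lemma}\label{closed}
$D$ is a subalgebra of $\End P$ and $\Delta D\subset D\tens D$. If $B$ is finite dimensional then $D=\CE$.
\end{lemma}
\begin{proof}
The two maps sending $f$ to $k\tens b\mapsto f(kb)$ and to $k\tens b\mapsto k\act f(b)$ are unital algebra maps from $\End P$ to the convolution algebra $\Hom((A\tens P)^{\rm cop},P)$. Their equaliser is $\CE$. So $\CE$ is a subalgebra, and so is $D$ by Lemma~\ref{algmap}.

Next, let $f\in\CE$ and $k\in A$. With $w=f(b\sw2c)$, equation (\ref{star}) gives
\begin{align*}
\Delta f(kb\tens c)&=w\sw1\tens S^{-1}(b\sw3)S^{-1}(k\sw3)\,w\sw2k\sw1b\sw1\,\CR(k\sw2,pw\sw3)\\
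&=w\sw1\CR(k,pw\sw2)\tens S^{-1}(b\sw3)w\sw3b\sw1=(k\act\ \tens\id)\Delta f(b\tens c).
\end{align*}
With $w=f(b\sw3c)$, equation (\ref{star2}) gives
\begin{align*}
\Delta f(b\tens kc)&=w\sw1\tens S^{-1}(b\sw5)w\sw2b\sw1\,\CR(k\sw1,pb\sw2)\CR(k\sw2,pw\sw3)\CR(Sk\sw3,pb\sw4)\\
&=w\sw1\tens S^{-1}(b\sw5)w\sw2b\sw1\,\CR\big(k,p(S^{-1}(b\sw4)w\sw3b\sw2)\big)\\
&=(\id\tens k\act\ )\Delta f(b\tens c).
\end{align*}
Thus $\Delta f$ is $A\tens A$-linear. If $B$ is finite dimensional, the space of such maps is $\Hom(B^{\op}\tens B^{\op},P\tens P)=\CE\tens\CE$, so $D=\CE$.

In general, let $f\in D$ and write $\Delta f=\sum_i g_i\tens h_i$ with each of the families $(g_i)$, $(h_i)$ linearly independent. The functionals $h\mapsto\xi(h(c))$, for $\xi\in P^*$ and $c\in P$, separate the points of $\End P$. So there are linear combinations $\eta_j$ of them with $\eta_j(h_i)=\delta_{ij}$. Applying $\eta_j$ to the last leg of the first identity above shows that $g_j\in\CE$. Applying it to the last leg of the coassociativity identity gives $\Delta g_j=\sum_i g_i\tens(\id\tens\eta_j)\Delta h_i$. Hence $g_j\in D$, and the same argument on the first leg gives $h_j\in D$.
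\end{proof}

For $f\in D$ and $b\in P$, put $\pi f=f(1)$ and $\sigma(b,f)=\eps(f(b))$. Special cases of (\ref{coprod}) are
\begin{equation}\label{special}
\begin{gathered}
\pi f\sw1\tens f\sw2(c)=f(c)\sw1\tens f(c)\sw2,\qquad f\sw1(b)\,\sigma(c,f\sw2)=f(bc),\\
\sigma(b,f\sw1)\,f\sw2(c)=S^{-1}(b\sw3)f(b\sw2c)b\sw1.
\end{gathered}
\end{equation}
Together with (\ref{prod}), these show that $\eps=\sigma(1,\ )$ is a multiplicative counit, that $\pi:D\to P$ is a bialgebra map and that $\sigma$ is a skew pairing. They also give
\begin{equation}\label{factor}
f(b)=\pi(f\sw1)\,\sigma(b,f\sw2).
\end{equation}

\begin{lemma}
The bialgebra $D$ has an antipode.
\end{lemma}
\begin{proof}
By (\ref{factor}), the inclusion $\iota:D\to\End P$ is the convolution product of the maps sending $f$ to $b\mapsto\eps(b)\pi f$ and to $b\mapsto\sigma(b,f)1$. These have convolution inverses sending $f$ to $b\mapsto\eps(b)S\pi f$ and to $b\mapsto\sigma(S^{-1}b,f)1$. So $\iota$ has an inverse $S:D\to\End P$. The two algebra maps with equaliser $\CE$ agree after composition with $\iota$. By uniqueness of inverses they agree after composition with $S$, so $SD\subset\CE$. Likewise, inverting $\Delta\iota=(\iota\tens1)*(1\tens\iota)$ gives $\Delta Sf=Sf\sw2\tens Sf\sw1$. This is a finite sum, so $SD\subset D$.
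\end{proof}

\begin{proposition}
$\CR(f,g)=\sigma(\pi f,g)$ is a coquasitriangular structure on $D$.
\end{proposition}
\begin{proof}
It is a skew pairing because $\sigma$ is one and $\pi$ is a bialgebra map. For (\ref{quacom}), we evaluate on $b\in P$ and put $w=f(b\sw2)$. Using (\ref{special}) and then (\ref{coprod}),
\begin{align*}
(g\sw1f\sw1)(b)\,\CR(f\sw2,g\sw2)&=g\big(b\sw2\,f\sw2(1)\big)f\sw1(b\sw1)\\
&=g\big(b\sw4S^{-1}(b\sw3)w\sw2b\sw1\big)w\sw1=g(w\sw2b\sw1)w\sw1.
\end{align*}
On the other side, (\ref{special}) gives
\begin{align*}
\CR(f\sw1,g\sw1)\,(f\sw2g\sw2)(b)&=w\sw2\,\sigma(w\sw1,g\sw1)\,g\sw2(b\sw1)\\
&=w\sw4S^{-1}(w\sw3)\,g(w\sw2b\sw1)w\sw1=g(w\sw2b\sw1)w\sw1.\qedhere
\end{align*}
\end{proof}

This proves part (1) of Theorem~\ref{codbos}. By (\ref{factor}) every element of $D$ has finite rank, so part (2) follows from Lemma~\ref{closed} and the definition of $D$. Part (3) uses a universal property, which we will need again later.

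\begin{proposition}\label{universal}
Let $H$ be a Hopf algebra with a Hopf algebra map $\pi_H:H\to P$ and a skew pairing $\sigma_H:P\tens H\to\Bbbk$ such that, for $k\in A$, $b\in P$ and $h\in H$,
\begin{gather}
\sigma_H(k,h)=\CR(k,p\pi_Hh),\label{conda}\\
\pi_H(h\sw1)b\sw1\,\sigma_H(b\sw2,h\sw2)=\sigma_H(b\sw1,h\sw1)\,b\sw2\pi_H(h\sw2).\label{condb}
\end{gather}
Then $(\Phi h)(b)=\pi_H(h\sw1)\sigma_H(b,h\sw2)$ defines the unique Hopf algebra map $\Phi:H\to D$ with $\pi\Phi=\pi_H$ and $\sigma(b,\Phi h)=\sigma_H(b,h)$. Both conditions hold for $(D,\pi,\sigma)$ itself.
\end{proposition}
\begin{proof}
By (\ref{skew}) and (\ref{conda}), $\Phi$ is an algebra map into $\CE$. By (\ref{condb}),
\begin{align*}
(\Delta\Phi h)(b\tens c)&=\pi_Hh\sw1\tens S^{-1}(b\sw3)\,\pi_H(h\sw2)b\sw1\,\sigma_H(b\sw2,h\sw3)\sigma_H(c,h\sw4)\\
&=\pi_Hh\sw1\,\sigma_H(b,h\sw2)\tens\pi_Hh\sw3\,\sigma_H(c,h\sw4).
\end{align*}
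So $\Phi$ takes values in $D$ and is a coalgebra map. It is unique by (\ref{factor}). For $D$ itself, (\ref{conda}) follows from $f(k)=k\act f(1)$, and both sides of (\ref{condb}) equal $f(b\sw2)b\sw1$ by (\ref{special}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{codbos}(3)]
Let $H$ be the Hopf algebra in \cite{AM}, with elements $xky=x\tens k\tens y$. The formulae there show that $\pi_H(xky)=xk\,\eps(y)$ is a Hopf surjection onto $P$, and that $\CR(g,h)=\sigma_H(\pi_Hg,h)$, where
\begin{equation}\label{AMform}
\begin{gathered}
(\pi_H\tens\id)\Delta(xky)=\Delta_P(xk)\,(1\tens y),\\
\sigma_H(wk',xky)=\eps(x)\,\langle y\co0,\underline Sw\rangle\,\CR(k',ky\co1).
\end{gathered}
\end{equation}
Here $y\mapsto y\co0\tens y\co1$ is the right coaction on $B^*$. Since $\pi_H$ is onto, $\sigma_H$ is a skew pairing. Condition (\ref{conda}) is the case $w=1$, and (\ref{condb}) is the image of (\ref{quacom}) under $\pi_H$. By (\ref{AMform}), the resulting map $\Phi$ is exactly (\ref{ident}). It is therefore bijective onto $\CE=D$, and it preserves $\CR$ because it preserves $\pi$ and $\sigma$.
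\end{proof}

\section{Dual bases of $c_q[G]$}\label{sec4}

We first describe the quasideterminants. Suppose that $G$ is simply connected and let $\beta=\beta_r$. Let $V$ be the specialised Weyl module with lowest weight $-\omega_{i_r}$, and put
\[ \mu=-w_{r-1}\omega_{i_r},\qquad \nu=-w_r\omega_{i_r}=\mu+\beta.\]
These are extremal weights, so they have multiplicity one. Let $e_\mu$ span the first weight space and put $e_\nu=E_\beta e_\mu$. Since $w_{r-1}^{-1}(\mu-\beta)$ lies below the lowest weight, $F_\beta e_\mu=0$. As $(\mu,\beta)=-d_\beta$, it follows that $F_\beta e_\nu=e_\mu$. In particular $e_\nu\neq0$.

Complete these vectors to a basis of weight vectors, and let $\bt=(t_{ij})$ be the corresponding matrix of coefficients in $c_q[G]$. Let $I$ index the basis vectors of weight strictly below $\mu$ in the dominance order. We will see that the block $\bt_{II}$ is invertible, and we put
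\[ |\bt|_{ij}=t_{ij}-\bt_{iI}\,\bt_{II}^{-1}\,\bt_{Ij},\qquad i,j\in\{\mu,\nu\}.\]

\begin{theorem}\label{dualbasis}
Let $G$ be semisimple and let $q$ be a root of unity of any order. Then $c_q[G]=\cu^*$. It has generators $X_\beta,Y_\beta$, for the positive roots $\beta$, and $t_\lambda$, for $\lambda\in\Gamma$, with the following properties.
\begin{enumerate}
\item Put $X^{\ba}=X_{\beta_N}^{a_N}\cdots X_{\beta_1}^{a_1}$ and $Y^{\bb}=Y_{\beta_1}^{b_1}\cdots Y_{\beta_N}^{b_N}$. For restricted exponents and $z\in Z$,
\[ \langle X^{\ba}t_\lambda Y^{\bb},E^{\ba'}zF^{\bb'}\rangle=\delta_{\ba,\ba'}\delta_{\bb,\bb'}\,\lambda(z)\prod_{r=1}^N[a_r]_{q_{\beta_r}^2}!\,[b_r]_{q_{\beta_r}^{-2}}!.\]
\item The $X_\beta$ generate a copy of $\cu^-$ by $X_\beta\mapsto\bar F_\beta$, and the $Y_\beta$ a copy of $\cu^+$ by $Y_\beta\mapsto\bar E_\beta$. In particular $X_\beta^{\ell_\beta}=Y_\beta^{\ell_\beta}=0$. The remaining relations are $t_0=1$ and
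\begin{gather*}
t_\lambda t_{\lambda'}=t_{\lambda+\lambda'},\qquad X_\beta Y_\gamma=Y_\gamma X_\beta,\\
t_\lambda X_\beta=q^{(\lambda,\beta)}X_\beta t_\lambda,\qquad t_\lambda Y_\beta=q^{(\lambda,\beta)}Y_\beta t_\lambda.
\end{gather*}
\item If $G$ is simply connected, then $t_{-\omega_i}$ is the diagonal matrix coefficient of the lowest weight vector in the Weyl module with lowest weight $-\omega_i$, and
\[ X_\beta=|\bt|_{\nu\mu}\,|\bt|_{\mu\mu}^{-1},\qquad Y_\beta=|\bt|_{\mu\mu}^{-1}\,|\bt|_{\mu\nu},\qquad t_\mu=|\bt|_{\mu\mu}.\]
For other $G$, the generators are the corresponding elements of $c_q[\tilde G]$, where $\tilde G$ is the simply connected cover and $Z$ is replaced by its preimage.
\end{enumerate}
\end{theorem}

We construct the generators as functionals and then identify them with the quasideterminants. The next two lemmas hold for every $q$, including generic $q$.

Let $\psi$ and $\phi$ be functionals on $\cu^+$ and $\cu^-$, each supported on one weight space, of degrees $|\psi|$ and $|\phi|$. For $\lambda\in\Gamma$, define
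\[ [\psi,\lambda,\phi](xzy)=\psi(x)\lambda(z)\phi(y),\qquad x\in\cu^+,\ z\in Z,\ y\in\cu^-,\]
and let $\CL\subset\cu^*$ be the span of these functionals. We abbreviate $\psi=[\psi,0,\eps]$, $t_\lambda=[\eps,\lambda,\eps]$ and $\phi=[\eps,0,\phi]$. Let $X_\beta$ be the functional on $\cu^+$ with value 1 on $E_\beta$ and 0 on all other $E^{\ba}$, and define $Y_\beta$ in the same way from $F_\beta$ and the $F^{\bb}$. Both are zero if $\ell_\beta=1$.

\begin{lemma}\label{functionals}
$\CL$ is a subalgebra of $\cu^*$, and its elements $X_\beta,t_\lambda,Y_\beta$ obey (1) and (2) of Theorem~\ref{dualbasis}.
\end{lemma}
\begin{proof}
Write $\Delta x=\sum x'K_{|x''|}\tens x''$ and $\Delta y=\sum y'\tens K_{-|y'|}y''$, with homogeneous $x',x''\in\cu^+$ and $y',y''\in\cu^-$. Then
\[ \Delta(xzy)=\sum x'K_{|x''|}zy'\tens x''zK_{-|y'|}y''.\]
With $(\psi\psi')(x)=\sum\psi(x')\psi'(x'')$ and $(\phi\phi')(y)=\sum\phi(y')\phi'(y'')$, this gives
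\begin{equation}\label{Lprod}
[\psi,\lambda,\phi]\,[\psi',\lambda',\phi']=q^{(\lambda,|\psi'|)-(\lambda',|\phi|)}\,[\psi\psi',\lambda+\lambda',\phi\phi'].
\end{equation}
Hence $\CL$ is a subalgebra, $[\psi,\lambda,\phi]=\psi t_\lambda\phi$, and the relations displayed in (2) hold.

For $y\in\CU^-$, the functionals $\psi_y=(y,\ )$ on $U_\Z^+$ and $\phi_y=\Omega(y,\Omega\,\cdot\,)$ on $U_\Z^-$ take values in $\Z[v^{\pm1}]$. So they specialise, and then restrict to $\cu^\pm$. By (B) we have $\psi_y\psi_{\tilde y}=\psi_{y\tilde y}$. Since $\Omega$ reverses the coproduct, we also have $\phi_y\phi_{\tilde y}=\phi_{\tilde yy}$. By (\ref{orth}), $X_\beta=\psi_{\bar F_\beta}$ and $Y_\beta=\phi_{\bar F_\beta}$. Therefore $X^{\ba}=\psi_y$ and $Y^{\ba}=\phi_y$ for $y=\bar F_{\beta_N}^{a_N}\cdots\bar F_{\beta_1}^{a_1}$. As $F^{(\bb)}=\Omega E^{(\bb)}$, equation (\ref{orth}) now gives
\[ X^{\ba}(E^{(\bb)})=\delta_{\ba,\bb}\prod_rq_{\beta_r}^{a_r(a_r-1)/2},\qquad Y^{\ba}(F^{(\bb)})=\delta_{\ba,\bb}\prod_rq_{\beta_r}^{-a_r(a_r-1)/2}.\]
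The symmetric $q$-factorial of $a$ at $q_\beta$, multiplied by $q_\beta^{\pm a(a-1)/2}$, is $[a]_{q_\beta^{\pm2}}!$. This proves (1).

The same formulae show that the algebra map $y\mapsto\psi_y|_{\cu^+}$ on the specialisation of $\CU^-$ has kernel spanned by the monomials that are not restricted. This is also the kernel of the map onto $\cu^-$, so the $X_\beta$ generate a copy of $\cu^-$. The same argument applies to the algebra map $\Omega y\mapsto\phi_y$ on $\CU^+$. The relations in (2) are complete because they reduce every word to the ordered monomials, which are independent by (1).
\end{proof}

\begin{lemma}\label{gauss}
We have $c_q[G]\subset\CL$. For simply connected $G$, the block $\bt_{II}$ is invertible over $\CL$ and the formulae in Theorem~\ref{dualbasis}(3) hold in $\CL$.
\end{lemma}
\begin{proof}
Take any finite-dimensional module with a basis of weight vectors, of weights $\mu_i$. Let $x_{ij}$ and $y_{ij}$ be the restrictions of $t_{ij}$ to $\cu^+$ and $\cu^-$. Then $t_{ij}(xzy)=\sum_mx_{im}(x)\mu_m(z)y_{mj}(y)$, which says that
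\[ \bt=\bx\,\bd\,\by,\qquad \bd=\mathrm{diag}(t_{\mu_i}),\]
as matrices over $\CL$. This proves the inclusion. For $m\ne i$, the entries $x_{im}$ and $y_{mi}$ vanish unless $\mu_m<\mu_i$, while $x_{ii}=y_{ii}=1$. In particular, the diagonal entry of $\bt$ at a lowest weight vector of weight $-\omega_i$ is $t_{-\omega_i}$.

Now take the module $V$ attached to $\beta=\beta_r$. The set $I$ is closed under lowering weights, so
\[ \bt_{II}=\bx_{II}\bd_{II}\by_{II},\qquad\bt_{iI}=\bx_{iI}\bd_{II}\by_{II},\qquad\bt_{Ij}=\bx_{II}\bd_{II}\by_{Ij}.\]
The blocks $\bx_{II},\by_{II}$ are unitriangular. Hence $\bt_{II}$ is invertible and $|\bt|_{ij}=\sum_{m\notin I}x_{im}t_{\mu_m}y_{mj}$. If $i$ or $j$ is $\mu$, only $m=\mu$ contributes, and we obtain
\[ |\bt|_{\mu\mu}=t_\mu,\qquad|\bt|_{\nu\mu}=x_{\nu\mu}t_\mu,\qquad|\bt|_{\mu\nu}=t_\mu y_{\mu\nu}.\]

It remains to show that $x_{\nu\mu}=X_\beta$ and $y_{\mu\nu}=Y_\beta$. For $j<r$, the element $w_{r-1}^{-1}(\mu+\beta_j)$ lies below $-\omega_{i_r}$, so $\mu+\beta_j$ is not a weight of $V$. The root of smallest index occurs at the right of $E^{\ba}$ and at the left of $F^{\ba}$. So $x_{\nu\mu}(E^{\ba})$ and $y_{\mu\nu}(F^{\ba})$ vanish unless $a_j=0$ for $j<r$ and $\sum_ja_j\beta_j=\beta_r$. Applying $w_{r-1}^{-1}$ to this equation writes the simple root $\alpha_{i_r}$ as a sum of positive roots. Hence $a_r=1$ and all other $a_j$ vanish. In that case both values are 1, because $E_\beta e_\mu=e_\nu$ and $F_\beta e_\nu=e_\mu$.
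\end{proof}

\begin{proof}[Proof of Theorem~\ref{dualbasis}]
At a root of unity, $\cu$ is finite dimensional and $\CL=\cu^*$. Suppose first that $G$ is simply connected. A unital subalgebra of a finite-dimensional algebra contains the inverse of each of its elements that is invertible in the larger algebra. So $\bt_{II}^{-1}$ has entries in $c_q[G]$, and $|\bt|_{\mu\mu}^{-1}\in c_q[G]$. By Lemma~\ref{gauss}, $c_q[G]$ contains all the $X_\beta$, $Y_\beta$ and $t_{\pm\omega_i}$. These generate $\cu^*$ by Lemma~\ref{functionals}.

For general $G$, let $\tilde\Lambda$ and $\tilde\cu$ be the lattice and Hopf algebra of $\tilde G$. Translation by the kernel of $\tilde G\to G$ grades both $\C_q[\tilde G]$ and $\tilde\cu^*$ by $\tilde\Lambda/\Lambda$, with degree zero parts $\C_q[G]$ and $\cu^*$. The surjection $\C_q[\tilde G]\to\tilde\cu^*$ respects this grading, so $c_q[G]=\cu^*$. The generators for $G$ and $\tilde G$ agree by their definition as functionals.
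\end{proof}

\begin{corollary}
Put $\delta_z=|Z|^{-1}\sum_{\lambda\in\Gamma}\lambda(z)^{-1}t_\lambda$. The basis of $c_q[G]$ dual to $\{E^{\ba}zF^{\bb}\}$ consists of the elements
\[ \frac{X^{\ba}\,\delta_z\,Y^{\bb}}{\prod_r[a_r]_{q_{\beta_r}^2}!\,[b_r]_{q_{\beta_r}^{-2}}!}.\]
The canonical element of $\cu\tens c_q[G]$, which gives the quasitriangular structure of the Drinfeld double of $\cu$, is
\[ \prod_{r=N}^{1}\Big(\sum_{a<\ell_{\beta_r}}\frac{E_{\beta_r}^a\tens X_{\beta_r}^a}{[a]_{q_{\beta_r}^2}!}\Big)\ \Big(\sum_{z\in Z}z\tens\delta_z\Big)\ \prod_{r=1}^{N}\Big(\sum_{b<\ell_{\beta_r}}\frac{F_{\beta_r}^b\tens Y_{\beta_r}^b}{[b]_{q_{\beta_r}^{-2}}!}\Big).\]
\end{corollary}
\begin{proof}
Both statements follow from Theorem~\ref{dualbasis}(1) and orthogonality of the characters of $Z$.
\end{proof}

\begin{example}\label{typeA}
For $SL_m$, take the expression $(s_1\cdots s_{m-1})(s_1\cdots s_{m-2})\cdots(s_1)$. It orders the roots $\varepsilon_i-\varepsilon_j$ lexicographically, with $E_{ij}=E_iE_{i+1,j}-q^{-1}E_{i+1,j}E_i$ for $j>i+1$. Put $R=\{j,\dots,m\}$ and $R'=\{i,j+1,\dots,m\}$, and let $D_{\cdot,\cdot}$ denote quantum minors. Then at every root of unity,
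\[ X_{ij}=D_{R',R}\,D_{R,R}^{-1},\qquad Y_{ij}=D_{R,R}^{-1}\,D_{R,R'}.\]
To see this, apply $\bt=\bx\bd\by$ to the $q$-exterior power with lowest weight vector $e_R$, whose matrix entries are the minors. A PBW monomial of weight $\varepsilon_i-\varepsilon_j$ has rightmost factor $E_{ij'}$ with $j'\le j$. This kills $e_R$ unless $j'=j$, and $E_{ij}e_R=e_{R'}$. So $x_{R'R}=X_{ij}$, and in the same way $y_{RR'}=Y_{ij}$.

For $m=2$ we obtain $bd^{-1}$ and $d^{-1}c$, which recovers \cite[Corollary~4.3]{AM}. The parameter called $q$ there is our $q^{-2}$, and the names $E,F$ are interchanged. For $m=3$ we obtain $X_{13}=t_{13}t_{33}^{-1}$, $X_{23}=t_{23}t_{33}^{-1}$ and $X_{12}=D_{13,23}D_{23,23}^{-1}$, with no condition on the order of $q$.
\end{example}

\section{Construction of $\C_q[G]$ and $c_q[G]$ by co-double bosonisation}\label{sec5}

If $q^2=1$ then $\cu=\C Z$, so from now on we assume $q^2\ne1$. We call a bicharacter $\chi$ on $\Gamma$ \emph{admissible} if
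\[ \chi(\alpha,\lambda)=\chi(\lambda,\alpha)=q^{-(\alpha,\lambda)}\qquad\text{for all }\alpha\in Q,\ \lambda\in\Lambda.\]
A choice of a suitable root of $q$ defines a bicharacter $q^{-(\ ,\ )}$ on $\Lambda$, and this is admissible whenever it descends to $\Gamma$. That happens for generic $q$ and for adjoint $G$. It also happens for any $G$ and any root of unity if $Z$ is the $M$-torsion of $T$, where $M$ is the order of the chosen root of $q$.

\subsection{The construction}
Fix an admissible $\chi$, and let $A=\C\Gamma$ with $\CR(t_\lambda,t_{\lambda'})=\chi(\lambda,\lambda')$. Define $\kappa_\lambda\in Z$ by $\lambda'(\kappa_\lambda)=\chi(\lambda,\lambda')$, so that $\kappa_\alpha=K_{-\alpha}$ for $\alpha\in Q$. By Lemma~\ref{functionals} we may write $\psi_y$ for $y\in\cu^-$. Let $P$ be the span of the $\psi_yt_\lambda$, viewed as functionals on $\cu^{\ge0}=\cu^+\C Z$. If we write $\Delta y=\sum\dot y\tens\ddot yK_{-|\dot y|}$, then (B) gives
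\begin{equation}\label{Pcop}
\Delta(\psi_yt_\lambda)=\sum\psi_{\ddot y}\,t_{\lambda+|\dot y|}\tens\psi_{\dot y}\,t_\lambda.
\end{equation}
Thus $P$ is a graded Hopf algebra with degree zero part $A$.

The right coinvariants of the projection $P\to A$ are the $\psi_y$. They have left coaction $\psi_y\mapsto t_{|y|}\tens\psi_y$, and $t_\lambda\psi_y=\CR(St_\lambda,t_{|y|})\psi_yt_\lambda$ by (\ref{Lprod}) and admissibility. This is the relation in (\ref{cobos}). By Radford's theorem \cite{Rad}, $P=B^{\op}\lbiprod A$ for a braided group $B\in{}^A\CM$ such that $B^{\op}$ is the algebra generated by the $X_\beta$. Its antipode is invertible because it is connected graded.

\begin{theorem}\label{identify}
If $\chi$ is admissible then $c_q[G]\cong coD_A(B)$ as Hopf algebras. In particular, for generic $q$, $\C_q[G]$ is the co-double bosonisation of the infinite-dimensional braided group $B$.
\end{theorem}
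\begin{proof}
Define $\theta:P\to\cu$ by $\theta(\psi_yt_\lambda)=y\kappa_\lambda$. It is an algebra map because $\kappa_\lambda y=q^{(\lambda,|y|)}y\kappa_\lambda$, and it is an anti-coalgebra map by (\ref{Pcop}). We claim that
\begin{equation}\label{dagger}
b\sw1(x\sw2)\;x\sw1\theta(b\sw2)=b\sw2(x\sw1)\;\theta(b\sw1)x\sw2
\end{equation}
for $b\in P$ and $x\in\cu^{\ge0}$.

For $b=\psi_yt_\alpha$ with $\alpha\in Q$ and $x\in\cu^+$, this is the specialisation of (\ref{double}) for the element $yK_{-\alpha}$. For $b=t_\lambda$ and $x\in\cu^+$, it reads $x\kappa_\lambda=q^{(\lambda,|x|)}\kappa_\lambda x$, which holds by admissibility. For $x=z\in Z$ and $b=\psi_yt_\lambda$, both sides equal $\lambda(z)y\kappa_\lambda z$. Now if (\ref{dagger}) holds for $x$ and $x'$ and all $b$ in a subcoalgebra, then it holds for $xx'$ and all such $b$, by applying it first for $x'$ and then for $x$. So it holds for all $x$ when $b$ lies in $A$ or in the span of the $\psi_yt_\alpha$. In the same way it extends to products in $b$, which proves the claim.

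Let $\pi_H:c_q[G]\to P$ be restriction and put $\sigma_H(b,h)=h(\theta b)$. This is a skew pairing. Condition (\ref{conda}) holds by the definition of $\kappa_\lambda$. Condition (\ref{condb}), evaluated on $x$, is $h$ applied to (\ref{dagger}). So Proposition~\ref{universal} gives a Hopf algebra map $\Phi:c_q[G]\to coD_A(B)$ with
\begin{equation}\label{Phi}
(\Phi h)(\psi_y)(x)=h(xy),\qquad x\in\cu^{\ge0},\ y\in\cu^-.
\end{equation}
It is injective since $\cu=\cu^{\ge0}\cu^-$. At a root of unity both sides have dimension $\dim\cu$, by Theorems~\ref{codbos}(3) and~\ref{dualbasis}, and we are done.

For generic $q$, note that $coD_A(B)$, like any coalgebra, is spanned by the entries of finite matrices $(f_{ij})$ with $\Delta f_{ij}=\sum_mf_{im}\tens f_{mj}$ and $\eps f_{ij}=\delta_{ij}$. Given such a matrix, the formulae
\[ \rho^+(x)_{ij}=(\pi f_{ij})(x),\qquad \rho^-(b)_{ij}=\sigma(b,f_{ij})\]
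define representations of $\cu^{\ge0}$ and of $P$ on the same space. The torus acts with weights in $\Lambda$, since $p\pi f_{ij}\in\C\Lambda$. By (\ref{conda}) we have $\rho^-(t_\lambda)=\rho^+(\kappa_\lambda)$, and (\ref{condb}) gives
\[ b\sw1(x\sw2)\,\rho^+(x\sw1)\rho^-(b\sw2)=b\sw2(x\sw1)\,\rho^-(b\sw1)\rho^+(x\sw2).\]
Take $b=\psi_{F_j}$, for which $\Delta b=t_{\alpha_j}\tens b+b\tens1$. For $x\in T$, the last identity says that $\rho^-(b)$ lowers weights by $\alpha_j$. For $x=E_i$, it is the defining relation for $[E_i,F_j]$. Hence $\rho^+$ and $y\mapsto\rho^-(\psi_y)$ together define a finite-dimensional $U_q$-module of type 1. By (\ref{factor}) and (\ref{Phi}), $\Phi$ sends its matrix coefficients to the $f_{ij}$. So $\Phi$ is onto.
\end{proof}

\begin{example}\label{fails}
Let $q$ be generic and $G=SL_2$, so that $A=\C[t_\omega^{\pm1}]$, $B=\C[X]$ and $coD_A(B)\cong\C_q[SL_2]$. The functional $t_\omega$ is the lowest diagonal coefficient of the Verma module with lowest weight $\omega$. This module is simple, so $t_\omega(F^nE^n)\ne0$ for all $n$. Every element of $\C_q[SL_2]$ vanishes on $F^nE^n$ for large $n$. By (\ref{Phi}), it follows that $1\tens t_\omega\tens1\notin coD_A(B)$.

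Consequently, with $B^*$ the graded dual, there is no coquasitriangular Hopf algebra on $B^{\op}\tens A\tens B^*$ obeying (\ref{AMform}). Indeed, the proof of Theorem~\ref{codbos}(3) would place all of it inside $coD_A(B)$. So the passage to a subspace in Theorem~\ref{codbos} cannot be avoided.
\end{example}

\subsection{The exact range at roots of unity}
We now show that admissibility is also necessary, making no assumption on the form of the $R$-matrix.

\begin{theorem}\label{criterion}
Let $G$ be simple and let $q$ be any root of unity with $q^2\neq1$. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ has an admissible bicharacter.
\item $c_q[G]$ is a co-double bosonisation over $\C\Gamma$.
\item $c_q[G]$ is coquasitriangular, that is, $\cu$ is quasitriangular.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorems~\ref{identify} and~\ref{codbos} give (1)$\Rightarrow$(2)$\Rightarrow$(3). Suppose that $\CR$ is any coquasitriangular structure on $c_q[G]=\cu^*$, and now define $\theta:\cu^*\to\cu$ by $h(\theta b)=\CR(b,h)$. This is an algebra and anti-coalgebra map, and (\ref{quacom}) says that (\ref{dagger}) holds for all $b\in\cu^*$ and $x\in\cu$.

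(i) We first extract a bicharacter. Let $J\subset\cu^*$ be the Hopf ideal of functionals vanishing on $Z$, which is nilpotent by (\ref{Lprod}). Then $H_0=\theta(\cu^*)$ is a sub-bialgebra of $\cu$ with nilpotent biideal $J_0=\theta(J)$. The quotient $H_0/J_0$ is spanned by the images of the $\theta(t_\lambda)$, and these images are grouplike. The filtration by degree shows that $\cu$ is pointed with grouplikes $Z$. A surjection from a pointed coalgebra is surjective on grouplikes \cite[Corollary~5.3.5]{Mon}. Hence $\theta(t_\lambda)\in\kappa_\lambda+J_0$ for some $\kappa_\lambda\in Z$.

Taking $x\in Z$ in (\ref{dagger}) shows that $Z$ normalises $H_0$ and $J_0$. So $H_1=H_0\,\C Z$ is an algebra with nilpotent ideal $J_1=J_0\,\C Z$. We have $H_1=\C Z\oplus J_1$, the sum being direct because $\C Z$ has no nonzero nilpotents. Let $\varpi:H_1\to\C Z$ be the resulting algebra projection. Then $\kappa_\lambda=\varpi\theta(t_\lambda)$ is multiplicative in $\lambda$, and $\chi(\lambda,\lambda')=\lambda'(\kappa_\lambda)$ is a bicharacter on $\Gamma$.

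(ii) The roots with $\ell_\beta>1$ are either all the roots or all the short roots. They form a root system spanning $Q$, and we let $\Pi$ be its positive base. For $\gamma\in\Pi$, write $E,F,K$ for $E_\gamma,F_\gamma,K_\gamma$. The weights of $\cu^+$ are nonnegative combinations of $\Pi$, so $\Delta E=E\tens1+K\tens E$. Similarly $\Delta F=F\tens K^{-1}+1\tens F$. Thus (\ref{dagger}) gives
\begin{align}
E\,\theta(b)+K\,\theta\big(b(E\,\cdot)\big)&=\theta\big(b(\cdot\,E)\big)+\theta\big(b(\cdot\,K)\big)E,\label{eqE}\\
F\,\theta\big(b(K^{-1}\cdot)\big)+\theta\big(b(F\,\cdot)\big)&=\theta\big(b(\cdot\,F)\big)K^{-1}+\theta(b)F.\label{eqF}
\end{align}
We claim the following four implications, for all $\lambda$:
\begin{align*}
E\in H_1&\ \Rightarrow\ \chi(\gamma,\lambda)=q^{(\gamma,\lambda)},&E\notin H_1&\ \Rightarrow\ \chi(\lambda,\gamma)=q^{-(\gamma,\lambda)},\\
F\in H_1&\ \Rightarrow\ \chi(\gamma,\lambda)=q^{-(\gamma,\lambda)},&F\notin H_1&\ \Rightarrow\ \chi(\lambda,\gamma)=q^{(\gamma,\lambda)}.
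\end{align*}

If $E\in H_1$, take $b=X_\gamma$ in (\ref{eqE}). Modulo $J$ we have $b\equiv b(\cdot\,K)\equiv0$, $b(E\,\cdot)\equiv1$ and $b(\cdot\,E)\equiv t_\gamma$. Applying $\varpi$ gives $\kappa_\gamma=K$. If $F\in H_1$, take $b=Y_\gamma$ in (\ref{eqF}). Here $b(F\,\cdot)\equiv t_\gamma$ and $b(\cdot\,F)\equiv1$, and we obtain $\kappa_\gamma=K^{-1}$.

Suppose $E\notin H_1$, and consider the left $H_1$-module $W=J_1E+H_1$. Then $E\notin W$, because $1-j$ is invertible in $H_1$ for every $j\in J_1$. Taking $b\in J$ in (\ref{eqE}) gives $EJ_0\subset W$. Taking $b=t_\lambda$ then gives $E\kappa_\lambda\equiv q^{(\lambda,\gamma)}\kappa_\lambda E$ modulo $W$. But $E\kappa_\lambda=\chi(\lambda,\gamma)^{-1}\kappa_\lambda E$ and $\kappa_\lambda E\notin W$, so $\chi(\lambda,\gamma)=q^{-(\lambda,\gamma)}$. If $F\notin H_1$, the same argument with (\ref{eqF}) gives $q^{-(\lambda,\gamma)}F\kappa_\lambda\equiv\kappa_\lambda F$ modulo $J_1F+H_1$. Hence $\chi(\lambda,\gamma)=q^{(\lambda,\gamma)}$. This proves the claim.

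If $K_\gamma^2\ne1$, the four implications show that exactly one of $E,F$ lies in $H_1$. So there is a sign $s_\gamma$ with
\begin{equation}\label{sign}
\chi(\gamma,\lambda)=\chi(\lambda,\gamma)=q^{s_\gamma(\gamma,\lambda)}\qquad\text{for all }\lambda.
\end{equation}

(iii) If $\gamma,\gamma'\in\Pi$ are adjacent, then $(\gamma,\gamma')=-\max(d_\gamma,d_{\gamma'})$, so $q^{2(\gamma,\gamma')}\ne1$. Therefore (\ref{sign}) holds for both roots, and evaluating $\chi(\gamma,\gamma')$ in two ways gives $s_\gamma=s_{\gamma'}$. Hence one of $\chi^{\pm1}$ is admissible, provided that $\Pi$ is connected and, in rank one, that $K_\gamma^2\ne1$.

The short roots of $C_m$ ($m\ge3$), $F_4$ and $G_2$ form the irreducible systems $D_m$, $D_4$ and $A_2$. So the only case left is type $B_m$ with $m\ge1$ and $q^2=-1$. Here $\Pi$ consists of orthogonal short roots $\gamma_1,\dots,\gamma_m$, and $K_{\gamma_j}^4=1$. Let $\lambda\in\Lambda$ be trivial on $Z$. Then $(\lambda,\gamma_j)\in4\Z$ for all $j$, so $\lambda=2\sum_jn_j\gamma_j$ with $n_j\in\Z$, and
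\[ q^{-(\lambda,\lambda')}=\prod_j\lambda'(K_{\gamma_j})^{-2n_j}.\]
The $K_{\gamma_j}$ are conjugate under the Weyl group. If they square to 1, this product is 1. Otherwise (\ref{sign}) holds for all $j$, and since $K_{\gamma_j}^4=1$ the product equals $\chi(\lambda,\lambda')$. This is again 1 because $\lambda=0$ in $\Gamma$. So the symmetric bicharacter $q^{-(\ ,\ )}$ descends to $\Gamma$, and it is admissible.
\end{proof}

\begin{corollary}\label{coprime}
Let $G$ be simple and simply connected, let $q$ have order $n>2$ prime to the $d_\beta$, and let $Z$ be generated by the $K_\alpha$. Then the conditions of Theorem~\ref{criterion} hold if and only if $n$ is prime to $[\Lambda:Q]$.
\end{corollary}
\begin{proof}
Here $\Gamma=\Lambda/n\Lambda$. If $n$ is prime to the index, then $Q/nQ\to\Gamma$ is bijective, and $q^{-(\ ,\ )}$ on $Q/nQ$ is admissible. Otherwise this map is not surjective, and hence not injective. So some $\alpha=\sum_in_i\alpha_i$ vanishes in $\Gamma$ while $n\nmid n_j$ for some $j$. An admissible bicharacter would give $1=\chi(\alpha,\omega_j)=q^{-n_jd_{\alpha_j}}$, which is false.
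\end{proof}

\begin{example}
For $n>2$, the Hopf algebra $c_q[SL_3]$ with this $Z$ is a co-double bosonisation over $\C\Gamma$ exactly when $3\nmid n$. Thus the square root of 3 mod $n$ used in \cite{AM} is not needed, while $u_q(sl_3)$ has no quasitriangular structure when $3\mid n$. The dual basis of Example~\ref{typeA} is available in both cases.

Adjoint groups always satisfy the conditions of Theorem~\ref{criterion}. For $G=PGL_2$ with $Z$ generated by $K_\alpha$, and with $n$ now the order of $q^2$, we have $A=\C[t]/(t^n-1)$, $\CR(t,t)=q^{-2}$ and $B=\C[X]/(X^n)$, where $t=t_\alpha$. These are the data of \cite[Theorem~4.1]{AM}. Hence the Hopf algebra constructed there is $c_q[PGL_2]$ for every $n$, including the even $n$ for which it was not identified with a reduced coordinate algebra.
\end{example}

\end{document}
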